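\documentclass[preprint,12pt]{elsarticle}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\usepackage[nameinlink,capitalize]{cleveref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\CA}{CA}
\DeclareMathOperator{\CAN}{CAN}
\DeclareMathOperator{\CPHF}{CPHF}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\begin{frontmatter}

\title{Pencils of hyperplanes and asymptotically optimal covering arrays of every strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{covering array} $\CA(N;t,k,v)$ has $N$ rows, $k$ columns and $v$ symbols, and any $t$ of its columns display all $v^t$ possible tuples. Hence $N\ge v^t$, and Bush's bound rules out equality when $t\ge v$ and $k\ge t+2$. The usual geometric constructions stack linear blocks of $v^t$ rows, and the number of blocks must grow with the strength $t$. We show that the ratio $N/v^t$ itself need not grow. Using pencils of hyperplanes in $\PG(t,q)$, we construct, for every prime power $q<v$ and all $t$ and $d$, a $\CA(N;t,t+d,v)$ with
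\[
N<\frac{q}{q-1}\Big(\frac vq\Big)^{d}v^t .
\]
Thus the minimum size is $(1+o(1))v^t$ as $v\to\infty$, \emph{uniformly in the strength}, whenever $d=o(v^{0.475})$, and whenever $d=o(v)$ if $v-1$ is a prime power. The earlier bound of this kind, due to Honkala, is $d^dv^t$. For a prime power $q$ and $k=O(q)$, the minimum size is $\Theta(q^t)$, again uniformly in $t$. A lower bound shows that, for fixed $d\ge2$ and $v=q+1$, the relative error $O(1/v)$ of the construction has the correct order. The construction is deterministic, and it also gives small arrays of strength $6$ over alphabets whose size is not a prime power.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A \emph{covering array} of strength $t$, written $\CA(N;t,k,v)$, is an array with $N$ rows, $k$ columns and $v$ symbols whose restriction to any $t$ columns contains each of the $v^t$ possible rows. The least possible $N$ is $\CAN(t,k,v)$; see \cite{Colbourn} for a survey. Since $N\ge v^t$, we measure an array by its \emph{overhead} $N/v^t$. Arrays of overhead one are the orthogonal arrays of index one. Bush \cite{Bush} constructed them for a prime power $v=q$ and $k\le q+1$. He also proved that they do not exist when $t\ge v$ and $k\ge t+2$.

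Outside Bush's range, finite geometry has supplied very small arrays by stacking linear blocks of $q^t$ rows. Raaphorst, Moura and Stevens \cite{RMS} reach $q^2+q+1$ columns at strength $3$ with two blocks. Shokri, Moura and Stevens \cite{SMS1} reach $(q^2+1)/2$ columns at strength $4$ with three blocks, obtained from truncated M\"obius planes of odd order, and they propose four blocks for strength $5$. The same authors later showed that $t$ blocks give $q^2+1$ columns at every strength $t\le q$ \cite{SMS2}. With random blocks, about $\log_q\binom kt$ of them suffice \cite{CLS,DM}. In all these results the overhead increases with the strength. For stacks of linear blocks this is unavoidable, even when $k=t+2$ (\cref{cphfbound}).

It is then natural to ask how close a covering array of large strength can come to $v^t$ rows. Write $k=t+d$. Honkala \cite{Honkala} used additive bases to obtain overhead at most $d^d$ for all $t$ and $v$. To our knowledge, this is the best published bound for general alphabets that does not depend on $t$. The binary case is the problem of meeting every $d$-dimensional subcube of a hypercube. There the optimal overhead tends to $4/3$ as $t\to\infty$ when $d=2$ \cite{JE,Kostochka}; for larger $d$, see Ellis, Ivan and Leader \cite{EIL} and Peji\'c \cite{Pejic}.

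Our main result is that, over large alphabets, the trivial bound $v^t$ is asymptotically correct for all strengths at once. We prove in \cref{main} that
\begin{equation}\label{eq:main}
\CAN(t,t+d,v)<\frac{q}{q-1}\Big(\frac vq\Big)^d v^t
\qquad\text{for every prime power } q<v .
\end{equation}
There is no condition relating $t$ to $v$ or $d$. Honkala's factor $d^d$ is therefore replaced by $1+o(1)$ when $d=o(v^{0.475})$, and by $1+O(d/v)$ when $v=q+1$ and $1\le d\le v$. The bound also gives overhead $O(1)$ for $q$ symbols and $O(q)$ columns. For example, when $t=q$ and $k=2q$, the results quoted above give overhead of order $q/\log q$ at best, while ours is at most $e^2+o(1)$. In the other direction, \cref{lower} shows that the overhead is at least $1+(1-o(1))/v$ when $d\ge2$ and $t$ is much larger than $v$. \cref{tab:sum} compares these results with the earlier ones.

\begin{table}[h]
\centering
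\scalebox{0.8}{
\begin{tabular}{||c|c|c|c|c|c||}
\hline\hline
Object & $v$ & $t$ & $k$ & Overhead & Reference\\
\hline\hline
Normal rational curve & $q$ & $t\le q+1$ & $q+1$ & $1$ & \cite{Bush}\\ \hline
Orthogoval planes & $q$ & $3$ & $q^2+q+1$ & $<2$ & \cite{RMS}\\ \hline
Truncated M\"obius planes & odd $q$ & $4$ & $(q^2+1)/2$ & $<3$ & \cite{SMS1}\\ \hline
Generalized Bush construction & $q$ & $t\le q$ & $q^2+1$ & $<t$ & \cite{SMS2}\\ \hline
Additive bases & any & any & $t+d$ & $\le d^d$ & \cite{Honkala}\\
\hline\hline
Pencils of hyperplanes & $q+1$ & any & $t+d$ & $<\frac{q}{q-1}e^{d/q}$ & \cref{nearprime}\\ \hline
Pencils of hyperplanes & $q$ & any & any & $<\frac{q}{q-1}e^{k/q}$ & \cref{nearprime}\\ \hline
Pencils of hyperplanes & any large $v$ & any & $t+d$ & $<\exp((2d+1)v^{-0.475})$ & \cref{allv}\\
\hline\hline
\end{tabular}}
\caption{Constructions of covering arrays and their overhead; $q$ denotes a prime power.}
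\label{tab:sum}
\end{table}

The idea is short. In a linear block, the symbols of a column correspond to parallel hyperplanes of a $t$-dimensional affine space. A tuple is missed when its $t$ hyperplanes have no common point. We use pencils of hyperplanes in $\PG(t,q)$ instead. Any $t$ hyperplanes of that space meet, so no tuple is ever missed. The price is that a point on the axis of a pencil does not determine a symbol, and its row has to be repeated with every symbol in that column. This costs a factor of only $1+1/q$ per column. It also limits the method: when $k$ is near $q^2$, the arrays of \cite{RMS,SMS1,SMS2} remain much smaller than ours, and we do not know whether an overhead independent of $t$ is possible there.

The paper is organized in the following way. \cref{sec:bg} collects the facts we need. \cref{sec:blocks} reviews orthogonal arrays and stacks of linear blocks, and explains why neither can give \eqref{eq:main}. \cref{sec:pencils} proves the existence of suitable families of pencils, and \cref{sec:ca} turns them into covering arrays. \cref{sec:lower} contains the lower bound, and \cref{sec:future} lists open problems.

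\section{Background on projective spaces and covering arrays}\label{sec:bg}

From now on, $q$ is a prime power and $t\ge2$.

\subsection{Background on projective spaces}

The points of $\PG(t,q)$ are the $1$-dimensional subspaces of a vector space $W$ of dimension $t+1$ over $\F_q$. Put $\theta_m=(q^m-1)/(q-1)$. A subspace of $W$ of dimension $m$ contains $\theta_m$ points, so $\PG(t,q)$ has $\theta_{t+1}$ points and a hyperplane has $\theta_t$. Since $\theta_{t+1}=q\theta_t+1$, we have
\begin{equation}\label{eq:theta}
\frac{\theta_t}{\theta_{t+1}}<\frac1q
\qquad\text{and}\qquad
\theta_{t+1}<\frac{q^{t+1}}{q-1}.
\end{equation}

A \emph{pencil} is the set of the $q+1$ hyperplanes that contain a fixed subspace of codimension two, called its \emph{axis}.

\begin{lem}\label{basic}
The following hold in $\PG(t,q)$.
\begin{enumerate}
\item Any $t$ hyperplanes, distinct or not, have a common point.
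\item A point on the axis of a pencil lies on all its members, and any other point lies on exactly one.
\end{enumerate}
\end{lem}

\begin{proof}
A system of $t$ homogeneous linear equations in $t+1$ unknowns has a non-zero solution, which gives (1). For (2), a point off the axis spans a unique hyperplane together with the axis.
\end{proof}

Identify $W$ with $\F_{q^{t+1}}$ and let $\alpha$ be a primitive element. The collineation $\langle x\rangle\mapsto\langle\alpha x\rangle$ generates a \emph{Singer group} $\Gamma$. This group has order $\theta_{t+1}$ and acts regularly on the points \cite{Singer}.

\begin{lem}\label{singer}
For every point $P$ and hyperplane $H$, exactly $\theta_t$ elements $g\in\Gamma$ satisfy $P\in g(H)$.
\end{lem}

\begin{proof}
As $g$ runs through $\Gamma$, the point $g^{-1}(P)$ runs once through all the points, and $\theta_t$ of them lie on $H$.
\end{proof}

\subsection{Background on covering arrays}

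Rows of an array are allowed to repeat. We use three standard inequalities:
\begin{align}
\CAN(t,k,v)&\le\CAN(t,k+1,v),\label{eq:col}\\
\CAN(t,k,v)&\le\CAN(t,k,v+1),\label{eq:sym}\\
v\,\CAN(t,k,v)&\le\CAN(t+1,k+1,v).\label{eq:der}
\end{align}
The first comes from deleting a column, and the second from identifying two symbols. For the third, group the rows by their last symbol; each group is a covering array of strength $t$ on the other columns.

Let $V$ be the set of symbols. A \emph{$d$-face} of $V^k$ is obtained by fixing $k-d$ coordinates and leaving the other $d$ free. A subset of $V^{t+d}$ is the set of rows of a covering array of strength $t$ precisely when it meets every $d$-face. By \eqref{eq:der}, the ratio $\CAN(t,t+d,v)/v^{t+d}$ is non-decreasing in $t$, so we can define
\[
\gamma(d,v)=\lim_{t\to\infty}\frac{\CAN(t,t+d,v)}{v^{t+d}}=\sup_{t}\frac{\CAN(t,t+d,v)}{v^{t+d}} .
\]
This is the least density that suffices to meet every $d$-face in all dimensions. Equivalently, $v^d\gamma(d,v)$ is the least overhead that suffices at all strengths, and it is at least $1$.

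Some restriction on $d$ is needed for this overhead to stay bounded. Indeed, $\CAN(2,k,v)$ is asymptotic to $\frac v2\log_2k$ for fixed $v\ge2$ and $k\to\infty$ \cite{GKV}.

\section{Orthogonal arrays, linear blocks and their overhead}\label{sec:blocks}

An \emph{orthogonal array} of strength $t$ is a covering array in which, for any $t$ columns, all tuples occur equally often.

\begin{thm}[Bush \cite{Bush}]\label{bush}
If $t\le k\le q+1$, then $\CAN(t,k,q)=q^t$. If $t\ge v\ge 2$ and $k\ge t+2$, then $\CAN(t,k,v)>v^t$.
\end{thm}

Orthogonal arrays of higher index do not help when the strength is large. Bierbrauer \cite{Bierbrauer} proved that every orthogonal array satisfies
\[
N\ge v^k\Big(1-\frac{(v-1)k}{v(t+1)}\Big).
\]
For $k=t+d$ with $d$ and $v$ fixed and $t\to\infty$, its overhead is therefore at least $(1-o(1))v^{d-1}$.

Stacks of linear blocks are described by \emph{covering perfect hash families} \cite{SMC,CLS}. A $\CPHF(n;k,q,t)$ is an $n\times k$ array of vectors of $\F_q^t$ in which any $t$ columns have linearly independent entries in some row. Each of its rows generates a block of $q^t$ rows, and together the blocks give a $\CA(n(q^t-1)+1;t,k,q)$. The overhead of this array is essentially $n$.

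\begin{thm}[Shokri, Moura and Stevens \cite{SMS2}]
Let $m\ge1$, $q^m+1\ge t$ and $q\ge(m-1)(t-1)+1$. Then there is a $\CPHF((m-1)(t-1)+1;q^m+1,q,t)$.
\end{thm}

A random $t\times t$ matrix over $\F_q$ is singular with probability less than $1/(q-1)$. For $q\ge3$ and $k>t$, the union bound therefore gives a $\CPHF(n;k,q,t)$ with $n=\lceil\log\binom kt/\log(q-1)\rceil$; see \cite{CLS,DM} for refinements. The following simple extension of Bush's bound shows that $n$ cannot stay bounded as $t$ grows.

\begin{prop}\label{cphfbound}
If a $\CPHF(n;k,q,t)$ with $k\ge t+2$ exists, then $(q+1)^n\ge t+2$.
\end{prop}

\begin{proof}
Keep only $t+2$ columns. The entries of row $r$ are $t+2$ vectors of $\F_q^t$, so they satisfy two independent linear relations, with coefficient vectors $x^{r},y^{r}\in\F_q^{t+2}$. For each column $i$, choose a $1$-dimensional subspace $\ell_{r,i}$ of $\F_q^2$ containing $(x^r_i,y^r_i)$.

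If $t+2>(q+1)^n$, then two distinct columns $i,j$ satisfy $\ell_{r,i}=\ell_{r,j}$ for all $r$. For each $r$, some non-trivial combination of $x^r$ and $y^r$ then vanishes at both $i$ and $j$. The remaining $t$ columns are thus dependent in every row, a contradiction.
\end{proof}

Non-linear arrays can avoid this growth.

\begin{thm}[Honkala \cite{Honkala}]
For all $t$, $v$ and $d\ge1$, we have $\CAN(t,t+d,v)\le d^dv^t$.
\end{thm}

\section{Existence of families of pencils of small weight}\label{sec:pencils}

In this section, $V$ is a set of $v\ge q+1$ symbols.

\begin{defin}\label{labelled}
A \emph{labelled pencil} is a surjective map $H$ from $V$ onto a pencil of $\PG(t,q)$. For a point $P$, let
\[
S_H(P)=\{a\in V: P\in H(a)\}.
\]
The \emph{weight} of a family $\mathcal H=(H_1,\dots,H_k)$ of labelled pencils is
\[
N(\mathcal H)=\sum_{P}\ \prod_{i=1}^k|S_{H_i}(P)|,
\]
where the sum is over the points of $\PG(t,q)$.
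\end{defin}

Every set $S_H(P)$ is non-empty, by \cref{basic}(2). This is the reason for using pencils and for requiring $v\ge q+1$. The weight will be the number of rows of our array, and no general position is required of the pencils. We may therefore choose them solely to make the weight small, which we do by the method of conditional expectations.

\begin{thm}\label{weight}
For every $k\ge1$, there is a family $\mathcal H$ of $k$ labelled pencils in $\PG(t,q)$ with
\[
N(\mathcal H)\le\theta_{t+1}\Big(\frac{v\,\theta_t}{\theta_{t+1}}\Big)^k<\frac{q^{t+1}}{q-1}\Big(\frac vq\Big)^k .
\]
\end{thm}

\begin{proof}
Fix a labelled pencil $H$. For $g\in\Gamma$, let $gH$ be the labelled pencil $a\mapsto g(H(a))$. Applying \cref{singer} to each of the $v$ hyperplanes $H(a)$ gives
\begin{equation}\label{eq:avg}
\frac1{|\Gamma|}\sum_{g\in\Gamma}|S_{gH}(P)|=\frac{v\,\theta_t}{\theta_{t+1}}
\qquad\text{for every point }P.
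\end{equation}

We choose the pencils one at a time. Suppose that $H_1,\dots,H_j$ have been chosen, where $0\le j<k$. Put
\[
w_j(P)=\prod_{i=1}^j|S_{H_i}(P)|,\qquad N_j=\sum_Pw_j(P),
\]
so that $N_0=\theta_{t+1}$. By \eqref{eq:avg},
\[
\frac1{|\Gamma|}\sum_{g\in\Gamma}\ \sum_Pw_j(P)\,|S_{gH}(P)|=\frac{v\,\theta_t}{\theta_{t+1}}\,N_j .
\]
Let $H_{j+1}=gH$ for an element $g$ that minimizes the inner sum. Then $N_{j+1}\le(v\theta_t/\theta_{t+1})N_j$. After $k$ steps we obtain the first inequality, and the second follows from \eqref{eq:theta}.
\end{proof}

\begin{rem}
For $v=q+1$, these pencils can be read from a shift register sequence, as the blocks in \cite{RMS} can. Let $s_j=\Tr(\alpha^j)$, where $\Tr$ is the trace from $\F_{q^{t+1}}$ to $\F_q$. Take $V=\PG(1,q)$ and
\[
H(a_0:a_1)=\{\langle x\rangle: a_1\Tr(x)=a_0\Tr(\alpha x)\}.
\]
Each $H_i$ then corresponds to a shift $c_i$ of the sequence. At the point $\langle\alpha^j\rangle$, the set $S_{H_i}$ consists of the single ratio $(s_{j+c_i}:s_{j+c_i+1})$, unless both terms vanish. In that case it is all of $V$.
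\end{rem}

When $v=q+1$ and $k\le q(q-1)/2$, we can write down a family of least weight.

\begin{con}\label{poly}
Let $W$ be the space of polynomials over $\F_q$ of degree at most $t$. Let $f_1,\dots,f_k$ be distinct monic irreducible quadratics over $\F_q$, and let $\xi_i\in\F_{q^2}$ be a root of $f_i$. Let $V$ be the set of the $q+1$ one-dimensional $\F_q$-subspaces of $\F_{q^2}$. Define
\[
H_i(a)=\{p\in W: p(\xi_i)\in a\}\qquad(a\in V).
\]
The map $p\mapsto p(\xi_i)$ is $\F_q$-linear and onto $\F_{q^2}$. Hence $H_i$ is a labelled pencil, and its axis consists of the multiples of $f_i$ in $W$.
\end{con}

\begin{prop}\label{exact}
Let $v=q+1$. Every family $\mathcal H$ of $k$ labelled pencils in $\PG(t,q)$ satisfies
\[
N(\mathcal H)\ge\sum_{j=0}^{\lfloor t/2\rfloor}\binom kj q^j\,\theta_{t+1-2j},
\]
and equality holds for the family in \cref{poly}.
\end{prop}

\begin{proof}
Let $K_i$ be the set of points on the axis of $H_i$. By \cref{basic}(2), $|S_{H_i}(P)|$ equals $1+q$ if $P\in K_i$, and $1$ otherwise. Expanding the product in \cref{labelled} gives
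\[
N(\mathcal H)=\sum_{J\subseteq\{1,\dots,k\}}q^{|J|}\,\Big|\bigcap_{i\in J}K_i\Big|,
\]
where the empty intersection is the whole space. An intersection of $j\le t/2$ axes has vector dimension at least $t+1-2j$, which proves the inequality.

In \cref{poly}, the intersection consists of the multiples of $\prod_{i\in J}f_i$ in $W$. Its vector dimension is exactly $t+1-2|J|$ if $2|J|\le t$, and it is zero otherwise.
\end{proof}

\section{Construction of covering arrays of every strength}\label{sec:ca}

\begin{con}\label{array}
Let $\mathcal H=(H_1,\dots,H_k)$ be a family of labelled pencils in $\PG(t,q)$, with $k\ge t$. The array $A(\mathcal H)$ has, for each point $P$, one row for every word in
\[
S_{H_1}(P)\times S_{H_2}(P)\times\dots\times S_{H_k}(P).
\]
\end{con}

\begin{prop}\label{covering}
The array $A(\mathcal H)$ is a $\CA(N(\mathcal H);t,k,v)$.
\end{prop}

\begin{proof}
The number of rows is $N(\mathcal H)$ by definition. Let $T$ be a set of $t$ columns, and let a symbol $a_i$ be given for each $i\in T$. By \cref{basic}(1), the hyperplanes $H_i(a_i)$ with $i\in T$ have a common point $P$. Thus $a_i\in S_{H_i}(P)$ for all $i\in T$. For each $i\notin T$, choose any $a_i$ in the non-empty set $S_{H_i}(P)$. Then $(a_1,\dots,a_k)$ is a row of $A(\mathcal H)$, and it has the given symbols in the columns of $T$.
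\end{proof}

\begin{rem}
A word is a row of $A(\mathcal H)$ exactly when the linear forms of its $k$ hyperplanes fail to span the dual of $W$. The idea of meeting all faces by selecting linearly degenerate sets of vectors was used for binary cubes by Ellis, Ivan and Leader \cite{EIL}. The rational map from $\PG(t,q)$ to $\PG(1,q)^k$ given by $k$ pencils is also familiar from multiview geometry; see \cite{Li}.
\end{rem}

We now obtain the main theorem.

\begin{thm}\label{main}
Let $q$ be a prime power, and let $v\ge q+1$, $t\ge2$ and $d\ge0$ be integers. Then
\[
\CAN(t,t+d,v)<\frac{q}{q-1}\Big(\frac vq\Big)^dv^t .
\]
An array of this size can be constructed deterministically, in time polynomial in its number of entries.
\end{thm}

\begin{proof}
Take $k=t+d$ in \cref{weight} and apply \cref{covering}. The number of rows is less than
\[
\frac{q^{t+1}}{q-1}\Big(\frac vq\Big)^{t+d}=\frac q{q-1}\Big(\frac vq\Big)^dv^t .
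\]
Each of the $k$ choices in the proof of \cref{weight} compares $\theta_{t+1}$ sums of $\theta_{t+1}$ terms. The array has at least $\theta_{t+1}$ rows and at least $v$ rows, so the running time is polynomial in its number of entries.
\end{proof}

\begin{cor}\label{nearprime}
For every prime power $q$ and all $k\ge t\ge2$,
\[
\CAN(t,k,q+1)<\frac q{q-1}\,e^{(k-t)/q}\,(q+1)^t
\qquad\text{and}\qquad
\CAN(t,k,q)<\frac q{q-1}\,e^{k/q}\,q^t .
\]
In particular, for every constant $C$, we have $\CAN(t,k,q)=\Theta(q^t)$ uniformly over all $t\le k\le Cq$.
\end{cor}

\begin{proof}
Take $v=q+1$ in \cref{main} and use $1+1/q<e^{1/q}$. This gives the first inequality. The bound in \cref{main} can also be written as $\frac q{q-1}(1+1/q)^kq^t$, and \eqref{eq:sym} then gives the second.
\end{proof}

\begin{cor}\label{allv}
There is an absolute constant $v_0$ such that, for all $v\ge v_0$, $t\ge2$ and $d\ge0$,
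\[
v^t\le\CAN(t,t+d,v)<\exp\big((2d+1)v^{-0.475}\big)\,v^t .
\]
Consequently, if $v\to\infty$ and $d=o(v^{0.475})$, then $\CAN(t,t+d,v)=(1+o(1))v^t$ uniformly in $t$, and $\gamma(d,v)=(1+o(1))v^{-d}$.
\end{cor}

\begin{proof}
Baker, Harman and Pintz \cite{BHP} proved that the interval $[x-x^{0.525},x]$ contains a prime for all sufficiently large $x$. Taking $x=v-1$ gives a prime $q$ with $v-1-v^{0.525}\le q\le v-1$. For large $v$, we then have $v/q\le1+2v^{-0.475}$ and $q/(q-1)\le1+v^{-0.475}$. Now apply \cref{main}.
\end{proof}

In an array with $N$ rows, at most $N-v^t$ tuples occur more than once on any given set of $t$ columns. So in the range of \cref{allv}, on every set of $t$ columns, all but a vanishing proportion of the tuples occur exactly once. This holds even for $t\ge v$, where \cref{bush} forbids an orthogonal array of index one.

The construction is useful for small parameters too. When $v$ is not a prime power, a standard method is to take Bush's array over the next prime power $q'$ and apply the \emph{fusion} inequality $\CAN(t,k,v)\le\CAN(t,k,v+1)-2$ of \cite{CKRS}. For $k\le q'+1$, this gives $N_f=(q')^t-2(q'-v)$ rows. \cref{tab:six} compares $N_f$ with the size $N_p$ given by \cref{poly,exact,covering}, for $t=6$ and $k=8$. The comparison is with fusion only; we have not checked these values against every construction recorded in the repository \cite{WS}.

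\begin{table}[h]
\centering
\begin{tabular}{||c|c||r||c|r||c||}
\hline\hline
$v$ & $q$ & $N_p$ (pencils) & $q'$ & $N_f$ (fusion) & $(N_p-N_f)/N_f$\\
\hline\hline
6 & 5 & 79\,471 & 7 & 117\,647 & $-0.32$\\ \hline
10 & 9 & 1\,376\,515 & 11 & 1\,771\,559 & $-0.22$\\ \hline
12 & 11 & 3\,891\,097 & 13 & 4\,826\,807 & $-0.19$\\ \hline
14 & 13 & 9\,435\,895 & 16 & 16\,777\,212 & $-0.44$\\ \hline
18 & 17 & 40\,474\,315 & 19 & 47\,045\,879 & $-0.14$\\ \hline
20 & 19 & 74\,804\,065 & 23 & 148\,035\,883 & $-0.49$\\ \hline
24 & 23 & 217\,468\,405 & 25 & 244\,140\,623 & $-0.11$\\
\hline\hline
\end{tabular}
\caption{Sizes of covering arrays of strength $6$ with $8$ columns and $v=q+1$ symbols.}
\label{tab:six}
\end{table}

\section{A lower bound on the overhead}\label{sec:lower}

\cref{bush} says that the overhead exceeds one when $t\ge v$ and $d\ge2$. We now estimate by how much, using a convexity count of the kind familiar from Tur\'an problems.

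\begin{thm}\label{lower}
For all integers $t,d,v\ge2$,
\[
\CAN(t,t+d,v)\ge\Big(1+\frac1v-\frac3{v^2}-\frac1{t+2}\Big)v^t .
\]
\end{thm}

\begin{proof}
By \eqref{eq:col}, we may assume that $d=2$. Put $k=t+2$. Let $R\subseteq V^k$ be the set of rows of a covering array of strength $t$, and write $|R|=\mu v^t$, so that $\mu\ge1$. If $\mu>3/2$, there is nothing to prove, so assume that $\mu\le3/2$.

For a word $w\in V^k\setminus R$, let $a(w)$ be the number of coordinates $i$ such that the $1$-face through $w$ with free coordinate $i$ meets $R$. All sums over $w$ below run over the $M=(v^2-\mu)v^t$ words outside $R$.

We first bound the average of $a(w)$. Deleting coordinate $i$ from the words of $R$ leaves at least $v^t$ distinct words. Hence at least $v^t$ of the $1$-faces with free coordinate $i$ meet $R$. Their union has at least $v^{t+1}$ words, of which $\mu v^t$ are in $R$. Summing over $i$ gives
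\begin{equation}\label{eq:first}
\sum_wa(w)\ge k(v-\mu)v^t=k\beta M,
\qquad\text{where }\beta=\frac{v-\mu}{v^2-\mu}.
\end{equation}

Next we bound $\sum_w\binom{a(w)}2$. Let $F$ be a $2$-face with free coordinates $i$ and $j$, and let $m(F)=|F\cap R|\ge1$. Suppose that the words of $F\cap R$ use $r$ symbols in one of these coordinates and $c$ symbols in the other, where $r\le c\le v$. Exactly $rc-m(F)$ words $w\in F\setminus R$ have both $i$ and $j$ counted in $a(w)$. Since $m(F)\ge c\ge r$,
\[
rc-m(F)\le c(r-1)\le v\,(m(F)-1).
\]
There are $\binom k2v^t$ two-dimensional faces, and each word of $R$ lies in $\binom k2$ of them. Summing over $F$ therefore gives
\begin{equation}\label{eq:second}
\sum_w\binom{a(w)}2\le\binom k2(\mu-1)\,v^{t+1}.
\end{equation}

We claim that
\begin{equation}\label{eq:third}
v(\mu-1)\ge(v-\mu)\Big(\beta-\frac1k\Big).
\end{equation}
If $k\beta<1$, the right side is negative and the claim holds. Otherwise we use that $x(x-1)$ is convex, and increasing for $x\ge1$. By \eqref{eq:first},
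\[
\sum_wa(w)(a(w)-1)\ge Mk\beta(k\beta-1)=k(v-\mu)(k\beta-1)v^t .
\]
Comparing this with \eqref{eq:second} gives $v(\mu-1)\ge(v-\mu)(k\beta-1)/(k-1)$, which implies \eqref{eq:third}.

Finally, $(v-\mu)\beta\ge(1-\mu/v)^2\ge1-3/v$ and $(v-\mu)/k\le v/k$. So \eqref{eq:third} yields $v(\mu-1)\ge1-3/v-v/k$, as required.
\end{proof}

\begin{cor}\label{second}
Fix $d\ge2$. As $v\to\infty$ through the integers for which $v-1$ is a prime power,
\[
1+\frac1v-O\Big(\frac1{v^2}\Big)\ \le\ v^d\gamma(d,v)\ \le\ 1+\frac{d+1}v+O\Big(\frac1{v^2}\Big).
\]
In particular, $\gamma(d,v)=v^{-d}+\Theta(v^{-d-1})$.
\end{cor}

\begin{proof}
Let $t\to\infty$ in \cref{lower}, and take $q=v-1$ in \cref{main}.
\end{proof}

\section{Conclusion and future work}\label{sec:future}

Replacing parallel classes of affine hyperplanes by projective pencils removes the need for linear independence among the columns, and with it the dependence of the overhead on the strength. This determines $\CAN(t,t+d,v)$ asymptotically, for all $t$ simultaneously, when $v$ is large compared with $d$. For $v=q+1$ and fixed $d\ge2$, it also determines the order of the second term when the strength is large. Three questions remain open.

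The first is the dependence of the second term on $d$. The coefficient of $1/v$ in \cref{second} lies between $1$ and $d+1$. We do not know whether it has to grow with $d$, and we do not know its value even for $d=2$.

The second concerns arrays with more columns. Is there an absolute constant $C$ such that $\CAN(t,q^2,q)\le Cq^t$ for all prime powers $q$ and all $t\le q^2$? \cref{nearprime} gives this for $O(q)$ columns. For $q^2$ columns, the construction of \cite{SMS2} has overhead about $t$, and \cref{exact} shows that a better choice of pencils will not give a constant.

The third concerns the alphabet. The exponent $0.475$ in \cref{allv} comes only from gaps between primes. It would be interesting to reach $d=o(v)$ for every $v$ by a construction that does not require a prime power close to $v$.

\end{document}
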